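\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The torsion function of once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\SL_2(\C)$ Reidemeister torsion is non-constant on every geometric component of every hyperbolic once-punctured torus bundle. This confirms, for these manifolds, what B\'enard expects of all small hyperbolic 3-manifolds. We also answer the question of whether the torsion must have a zero on a geometric component: it need not. In addition, we express the torsion of a once-punctured torus bundle through the complex lengths of at most three closed geodesics, and we find a 2-cusped manifold whose torsion is constant along a deformation of the holonomy.
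\end{abstract}

\maketitle

\section{Introduction}

The holonomy of an oriented hyperbolic 3-manifold $M$ of finite volume lifts to $\SL_2(\C)$. An irreducible component of the character variety $X(M)$ which contains such a lift is called a \emph{geometric component}; its dimension is the number of cusps. The Reidemeister torsion with coefficients in $\C^2$ defines a rational function $T$ on it, the \emph{torsion function}. If $M$ has one cusp and first Betti number one, then $T$ is regular, is non-zero at the holonomy, and vanishes exactly where the twisted cohomology is non-trivial \cite{Porti,Benard}. For a knot it is the value at $t=1$ of the torsion polynomial of Dunfield, Friedl and Jackson \cite{DFJ}.

For torus knots the torsion is constant on each component of irreducible characters. Kitano \cite{Kitano94} found that it varies for the figure-eight knot, and explicit formulas are known for some other knots, such as twist knots \cite{Tran}. B\'enard stated the following expectation. Recall that $M$ is \emph{small} if it contains no closed essential surface.

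\begin{conjecture}[\cite{Benard}] \label{conj}
The torsion function is non-constant on a geometric component of a small 1-cusped hyperbolic 3-manifold.
\end{conjecture}

The sufficient condition given in \cite{Benard} asks for an ideal point of the geometric component with prescribed limiting behavior. It is hard to check, since one rarely knows which ideal points lie on that component. A single zero of $T$ would also suffice, and the existence of zeros is mentioned in \cite[Sec.1]{Benard} as unresolved. We put it as follows.

\begin{question} \label{ques}
Does the torsion function have a zero on every geometric component of a small 1-cusped hyperbolic 3-manifold?
\end{question}

We study both problems for hyperbolic once-punctured torus bundles, that is, for the complements of hyperbolic genus one fibered knots in closed oriented 3-manifolds. All of these are small \cite{FH}. Our first result needs no hypothesis on the monodromy, on the lift or on the ideal points.

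\begin{theorem} \label{thm.main}
The torsion function is non-constant on every geometric component of every hyperbolic once-punctured torus bundle.
\end{theorem}

The proof evaluates $T$ at the characters which are reducible on the fiber. If $T$ were constant, there would be so few of them that the bundle would be arithmetic, and the arithmetic bundles are classified in \cite{BMR}. Our second result answers Question~\ref{ques} in the negative.

\begin{theorem} \label{thm.unit}
The once-punctured torus bundle with monodromy $\left(\begin{smallmatrix} 0&-1\\1&6\end{smallmatrix}\right)^2$ has a geometric component on which
\[ T=\frac{4}{3-x^2}, \]
where $x$ is the trace of a simple closed curve in the fiber. In particular, $T$ has no zero on this component.
\end{theorem}

The cancellation behind this example has a geometric meaning. We show in Theorem~\ref{thm.product} that at a lift of the holonomy of a once-punctured torus bundle
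\begin{equation} \label{eqn.lengths}
T=2\pm 2\cosh\frac{\pm\ell_1\pm\cdots\pm\ell_r}{2}, \qquad r\leq 3,
\end{equation}
where $\ell_1,\ldots,\ell_r$ are the complex lengths of the closed geodesics fixed by the fiberwise elliptic involution, and the signs depend on the lift. In Theorem~\ref{thm.unit} only one of the three lengths survives. A similar cancellation shows that the analogue of Conjecture~\ref{conj} for curves through the holonomy fails once there are two cusps.

\begin{theorem} \label{thm.const}
There exist a 2-cusped hyperbolic 3-manifold and a non-constant holomorphic family of its $\SL_2(\C)$-characters, passing through a lift of the holonomy, along which the torsion is identically $16$.
\end{theorem}

We do not settle Conjecture~\ref{conj} for manifolds other than once-punctured torus bundles, and Theorem~\ref{thm.const} is not a counterexample to it.

Section~\ref{sec.torsion} recalls the torsion of a fibered manifold, and Section~\ref{sec.product} establishes Equation~\eqref{eqn.lengths}. In Section~\ref{sec.fiber} we study the trace of the longitude (Section~\ref{sec.long}), the characters reducible on the fiber (Section~\ref{sec.red}), the Jacobian of the monodromy at the trivial character (Section~\ref{sec.jac}) and one explicit bundle (Section~\ref{sec.six}). Theorems~\ref{thm.main}--\ref{thm.const} are deduced in Section~\ref{sec.proofs}.

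\section{The torsion function} \label{sec.torsion}

Let $M$ be a bundle over $S^1$ whose fiber is a punctured surface with fundamental group $\pi$. We write
\[ \Gamma=\pi_1(M)=\pi\rtimes\langle\mu\rangle, \qquad \mu^{-1}g\mu=\varphi(g) \quad (g\in\pi). \]
For a representation $\rho:\Gamma\to\SL_2(\C)$ let $Z^1(\pi;\rho)$ be the space of cocycles, i.e., of maps $f:\pi\to\C^2$ with $f(gh)=f(g)+\rho(g)f(h)$. The element $\mu$ acts on it by
\[ \Phi_Z(f)=\rho(\mu)\, f\circ\varphi , \]
and we denote by $\Phi$ the induced map of $H^1(\pi;\rho)$. Replacing $\mu$ by another element of $\mu\pi$ does not change $\Phi$. Wada's twisted Alexander polynomial \cite{Wada} of this presentation is $\det(1-t\Phi_Z)/\det(1-t\rho(\mu))$, and it is a Reidemeister torsion \cite{Kitano96}. If $\rho|_\pi$ is irreducible, the coboundaries form a copy of $\C^2$, so this polynomial and the torsion are
\begin{equation} \label{eqn.def}
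T(\rho,t)=\det(1-t\Phi), \qquad T(\rho)=\det(1-\Phi).
\end{equation}
This fixes our sign convention.

From now on $\pi=\langle a,b\rangle$ is the fundamental group of the once-punctured torus, with peripheral element $c=aba^{-1}b^{-1}$. The automorphisms
\[ R:(a,b)\mapsto(a,ba), \qquad L:(a,b)\mapsto(ab,b) \]
fix $c$, and their images generate $\SL_2(\Z)\subset\GL_2(\Z)=\mathrm{Out}(\pi)$. Except in Section~\ref{sec.six}, we take $\varphi$ to be a word in $R^{\pm1}$ and $L^{\pm1}$, so that $\mu$ commutes with $c$. We write $\tr\varphi$ for its trace in $\SL_2(\Z)$ and assume that $M$ is hyperbolic, i.e., $|\tr\varphi|>2$.

The character variety of $\pi$ is $\C^3$ with coordinates $(x,y,z)$ given by the traces of $a$, $b$ and $ab$. The trace of $c$ is
\begin{equation} \label{eqn.kappa}
\kappa=x^2+y^2+z^2-xyz-2,
\end{equation}
and $\rho|_\pi$ is reducible if and only if $\kappa=2$. A lift of the holonomy is irreducible on $\pi$ and sends $c$ to a parabolic, so it has $\kappa=-2$.

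For any $\rho$ we set
\begin{equation} \label{eqn.tau}
\tau(\rho)=\tr\Phi_Z-\tr\rho(\mu)=\tr\rho\left(\mu\Big(\frac{\partial\varphi(a)}{\partial a}+\frac{\partial\varphi(b)}{\partial b}-1\Big)\right),
\end{equation}
where the derivatives are Fox derivatives. It is an integral combination of traces of elements of $\mu\pi$, hence a regular function on $X(M)$.

\begin{lemma} \label{lem.tau}
If $\rho|_\pi$ is irreducible, then $T(\rho,t)=1-\tau(\rho)\,t+t^2$. In particular, $T=2-\tau$ on every geometric component.
\end{lemma}

\begin{proof}
The space $H^1(\pi;\rho)$ has dimension $4-2=2$, and $\tr\Phi=\tau$. A free basis $(a',b')$ of $\pi$ gives coordinates $(f(a'),f(b'))$ on $Z^1(\pi;\rho)$. Replacing $b'$ by $b'a'^{\pm1}$, or $a'$ by $a'b'^{\pm1}$, changes them by a unipotent matrix. The basis $(\varphi(a),\varphi(b))$ is reached from $(a,b)$ by such moves, and $\det\rho(\mu)=1$. Hence $\det\Phi_Z=1$ and $\det\Phi=1$. The last claim follows since $\kappa\neq2$ on a dense subset of a geometric component.
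\end{proof}

\begin{lemma} \label{lem.hol}
At a lift of the holonomy we have $\tau\notin\{0,2,-2\}$.
\end{lemma}

\begin{proof}
Otherwise $\Phi^4$ has eigenvalue $1$, and the Wang sequence gives $H^1(M_4;\rho)\neq0$ for the bundle $M_4$ with monodromy $\varphi^4$. By Menal-Ferrer and Porti \cite[Thm.0.1]{MFP}, this group injects into the cohomology of the boundary torus. The latter vanishes, because $\rho(c)-1$ is invertible.
\end{proof}

\section{The geodesics fixed by the elliptic involution} \label{sec.product}

In this section we compute the eigenvalues of $\Phi$. We factor the monodromy into elementary moves and follow a determinant through them, as is done for the adjoint representation in \cite{KT,Yoon}. Our moves act on J{\o}rgensen's triples of involutions; see \cite{ASWY}.

Let $\widehat\pi=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$. It contains $\pi$ as the subgroup of words of even length, with $a=s_1s_2$ and $b=s_3s_2$. The automorphisms $R^{-1}$ and $L$ extend to $\widehat\pi$ by sending $(s_1,s_2,s_3)$ to
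\[ (s_1s_2s_1,\ s_1,\ s_3) \quad\textrm{and}\quad (s_1,\ s_2s_3s_2,\ s_2), \]
respectively. Both fix $h=s_1s_2s_3$, and $h^2=c$. The group $\widehat\Gamma=\widehat\pi\rtimes\langle\mu\rangle$ is the orbifold fundamental group of the quotient of $M$ by the fiberwise elliptic involution.

There are a permutation $\theta$ and elements $w_i\in\pi$ with $\varphi(s_i)=w_is_{\theta(i)}w_i^{-1}$. Thus $\mu w_i$ conjugates $s_{\theta(i)}$ to $s_i$. If the cycle of $\theta$ through $i$ has length $n$, then
\begin{equation} \label{eqn.gamma}
(\mu w_i)(\mu w_{\theta(i)})\cdots(\mu w_{\theta^{n-1}(i)})
\end{equation}
generates the centralizer of $s_i$ in $\Gamma$, so it represents a component of the fixed set of the involution. Let $\gamma_1,\ldots,\gamma_r$ be these elements, one for each cycle.

\begin{lemma} \label{lem.extend}
If $\rho|_\pi$ is irreducible, then $\rho$ extends to a representation $\widehat\Gamma\to\GL_2(\C)$ in which each $s_i$ has eigenvalues $1$ and $-1$.
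\end{lemma}

\begin{proof}
Let $A=\rho(a)$ and $B=\rho(b)$. The traceless matrix $AB-BA$ has determinant $2-\kappa\neq0$ and conjugates $A$ and $B$ to their inverses. We rescale it to a matrix $S$ with $S^2=1$ and send $s_1,s_2,s_3$ to $AS,S,BS$. This extends $\rho$ to $\widehat\pi$. The representations $\rho(\mu)^{-1}\rho(\cdot)\rho(\mu)$ and $\rho\circ\varphi$ of $\widehat\pi$ agree on $\pi$. By Schur's lemma they differ by a constant sign on $\widehat\pi\setminus\pi$. The sign is $+1$, since $\varphi(h)=h$ and $(\tr\rho(h))^2=\kappa-2\neq0$.
\end{proof}

\begin{theorem} \label{thm.product}
If $\rho|_\pi$ is irreducible, then
\[ T(\rho,t)=(1-ut)(1-u^{-1}t), \qquad u=\pm\, e_1\cdots e_r, \]
where $e_k$ is an eigenvalue of $\rho(\gamma_k)$. In particular, Equation~\eqref{eqn.lengths} holds at a lift of the holonomy.
\end{theorem}

\begin{proof}
We use the extension of Lemma~\ref{lem.extend} and omit $\rho$ from the notation for the action. Let $V_i$ be the $(-1)$-eigenline of $s_i$. The map $f\mapsto(f(s_i))_i$ identifies $Z^1(\widehat\pi;\rho)$ with $V_1\oplus V_2\oplus V_3$. Hence $H^1(\widehat\pi;\rho)$ is a line, and restriction embeds it in $H^1(\pi;\rho)$ as an eigenline of $\Phi$. As $\det\rho(\mu)=1$, the eigenvalue $u$ is the determinant of the action of $\mu$ on $Z^1(\widehat\pi;\rho)$. This action is the composition of
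\[ P:(f(s_i))_i\mapsto\big(w_i^{-1}f(\varphi(s_i))\big)_i\in\bigoplus_iV_{\theta(i)} \]
with the direct sum of the maps $\mu w_i:V_{\theta(i)}\to V_i$. By \eqref{eqn.gamma} the second map has determinant $\pm e_1\cdots e_r$.

We claim that $\det P=\pm1$. The triple $(\varphi(s_i))_i$ is reached from $(s_i)_i$ by moves which exchange two adjacent entries $s,s'$ and replace $s'$ by $ss's$. To an entry $ws_jw^{-1}$ with $w\in\widehat\pi$ we attach the coordinate $w^{-1}f(ws_jw^{-1})\in V_j$. It is well defined up to sign, since $w$ is unique up to right multiplication by $s_j$. If $s'=ws_jw^{-1}$, then
\[ (sw)^{-1}f(ss's)=w^{-1}f(s')+w^{-1}(s+s')f(s). \]
So each move acts on the coordinates by a transvection, a transposition and signs, which proves the claim. The other eigenvalue of $\Phi$ is $u^{-1}$ by Lemma~\ref{lem.tau}. At a lift of the holonomy, $e_k=\pm\exp(\pm\ell_k/2)$.
\end{proof}

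\begin{example}
For $\varphi=RL$ the bundle is the figure-eight knot complement and $r=1$. At the holonomy $T(\rho,t)=1\mp4t+t^2$ \cite{DFJ}, so the fixed geodesic has real length $2\log(2+\sqrt3)$.
\end{example}

\section{Characters of the fiber} \label{sec.fiber}

Throughout Sections~\ref{sec.long} and \ref{sec.red}, $X$ is a geometric component of $X(M)$. It is the image of a 4-dimensional irreducible component of $\mathrm{Hom}(\Gamma,\SL_2(\C))$ \cite[Sec.1]{CS}.

\subsection{The trace of the longitude} \label{sec.long}

The next lemma is an algebraic counterpart of results of \cite{FH}. We prove it by descent in the Farey tessellation, in the manner of \cite{Bowditch}.

\begin{lemma} \label{lem.val}
Let $K$ be a field with a discrete valuation $v$, and let $\rho:\Gamma\to\SL_2(K)$ satisfy $\kappa\neq2$ and $v(\kappa)\geq0$. Then $v(\tr\rho(g))\geq0$ for all $g\in\Gamma$.
\end{lemma}

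\begin{proof}
Label each vertex of the Farey tessellation by the trace of the corresponding simple closed curve. The labels $x,y,z$ of any triangle satisfy Equation~\eqref{eqn.kappa}, and the label $z'$ opposite to $z$ across the edge $(x,y)$ satisfies
\begin{equation} \label{eqn.flip}
z+z'=xy, \qquad zz'=x^2+y^2-\kappa-2 .
\end{equation}
Put $n=\max(-v,0)$ and suppose that $n$ is positive at some vertex. By \eqref{eqn.flip} it cannot vanish on a whole triangle.

If $n(z)$ is the largest value on a triangle, then $n(z)=n(x)+n(y)$. Indeed, if $n(z)$ exceeds both other values, then $z^2$ must cancel against $xyz$ in \eqref{eqn.kappa}, so $v(z)=v(x)+v(y)$ with both summands negative. If instead $n(z)=n(x)$, then \eqref{eqn.kappa} gives $v(xyz)\geq2v(z)$ and $n(y)=0$.

Choose a triangle minimizing the sum of the three values, with $n(z)$ largest. If all three were positive, \eqref{eqn.flip} would give $n(z')\leq|n(x)-n(y)|<n(z)$. So $n$ vanishes at some vertex $s$, and by the previous paragraph it is positive at all neighbors of $s$. Next, if $n(x),n(y)>0$ and $n(z)<n(x)+n(y)$, then $n(z')=n(x)+n(y)$. Applying this inductively, moving away from the triangles around $s$, we see that $s$ is the only vertex where $n$ vanishes. But the labels are $\varphi$-invariant and $\varphi$ fixes no vertex, a contradiction.

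Thus all traces on $\pi$ are integral, and $\pi$ has a non-empty fixed subtree in the Bruhat--Tits tree \cite{Serre}. This subtree is $\mu$-invariant. If $\mu$ fixed none of its vertices, it would contain the axis of $\mu$. Then $\pi$ would fix an end and be reducible over the completion of $K$, contrary to $\kappa\neq2$. Hence $\Gamma$ fixes a vertex.
\end{proof}

\begin{corollary} \label{cor.finite}
The traces of the holonomy are algebraic integers. The image $Y\subset\C^3$ of $X$ under restriction to $\pi$ is a closed irreducible curve, and $\kappa:Y\to\C$ is a finite surjective map.
\end{corollary}

\begin{proof}
A lift of the holonomy is defined over a number field and has $\kappa=-2$, so Lemma~\ref{lem.val} applies at every finite place. Applied to the tautological representation \cite{CS}, the lemma shows that $\kappa$ has a pole at every ideal point of $X$. Hence $\kappa:X\to\C$ is finite, and it factors through $Y$.
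\end{proof}

\subsection{Characters reducible on the fiber} \label{sec.red}

The group $E=\mathrm{Hom}(\pi,\{\pm1\})$ acts on $\C^3$ by changing the signs of two coordinates. Let $o=(2,2,2)$. We call the four points of $E\cdot o$ \emph{central}.

\begin{proposition} \label{prop.red}
Let $\xi\in X$ be a point with $\kappa(\xi)=2$.
\begin{enumerate}
\item If $\xi|_\pi$ is not central, then $\tau(\xi)\in\{0,2,-2\}$.
\item If $\xi|_\pi$ is central and differs from $o$, then $\tau(\xi)^2=\tr\varphi+2$.
\item If $\xi|_\pi=o$, then $\tau(\xi)^2=(\tr\varphi-1)^2(\tr\varphi+2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be a semisimple representation with character $\xi$. Its restriction to the normal subgroup $\pi$ is semisimple and reducible, say $\eta\oplus\eta^{-1}$. If $\eta^2\neq1$, then $\rho(\mu)$ permutes the two eigenlines. If it exchanges them, every element of $\mu\pi$ has trace zero and $\tau=0$ by \eqref{eqn.tau}. In all other cases we may take $\rho$ diagonal, with $\rho(\mu)=\mathrm{diag}(m,m^{-1})$.

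If $\eta\neq1$, then $f\mapsto f(c)=(1-\eta(b))f(a)+(\eta(a)-1)f(b)$ is an isomorphism $H^1(\pi;\eta)\to\C$. As $\varphi(c)=c$, the element $\mu$ acts on this line by $m$. If $\eta=1$, then $\mu$ acts on $Z^1(\pi;\eta)=\mathrm{Hom}(\pi,\C)$ with trace $m\tr\varphi$. Therefore
\[ \tau(\xi)=\begin{cases} m+m^{-1} & \textrm{if } \eta\neq1,\\ (\tr\varphi-1)(m+m^{-1}) & \textrm{if } \eta=1. \end{cases} \]

To find $m$ we use the dimension count of \cite[Sec.6]{CCGLS}. The representations with character $\xi$ form a set of dimension at least $4-1=3$, while the conjugates of $\rho$ form a set of dimension at most $2$. So there is a triangular, non-diagonalizable representation $\rho'$ with character $\xi$.

Suppose that $\eta^2\neq1$. If $\rho'(c)=1$, then $\rho'(\pi)$ has exactly two invariant lines. The matrix $\rho'(\mu)$ preserves one of them, hence both, which is impossible. So $\rho'(c)$ is a non-trivial unipotent. It commutes with $\rho'(\mu)$, whence $m=\pm1$. This proves (1).

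Suppose that $\eta^2=1$. If $m=\pm1$, then up to a fixed sign character every representation with character $\xi$ is unipotent. It is then given by a line in $\C^2$ and an element of $\mathrm{Hom}(\Gamma,\C)\simeq\C$, which leaves only two dimensions. So $m\neq\pm1$. As $\rho'$ is not diagonalizable, the upper right entry of $\eta\rho'|_\pi$ is a non-zero homomorphism $f:\pi\to\C$, and $f\circ\varphi=m^{\pm2}f$. Thus $m^2+m^{-2}=\tr\varphi$, which gives (2) and (3).
\end{proof}

\subsection{The Jacobian at the trivial character} \label{sec.jac}

The group $\GL_2(\Z)$ acts on $\C^3$ by polynomial maps over $\Z$ which preserve $\kappa$, fix $o$ and normalize $E$. The curve in the next lemma is the one along which hyperbolic structures regenerate from Sol in \cite{HPS}. We need only the following elementary properties.

\begin{lemma} \label{lem.curve}
At most one irreducible curve through $o$ is fixed pointwise by a non-zero power of $\varphi$. Such a curve $Y_\varphi$ is invariant under $\mathrm{Aut}(\C)$ and smooth at $o$, and $\kappa-2$ vanishes on it to order exactly two at $o$.
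\end{lemma}

\begin{proof}
Identify a tangent vector $(\dot x,\dot y,\dot z)$ at $o$ with the quadratic form on $H_1(\pi;\C)$ taking these values at $a$, $b$ and $ab$. The linearization of $z+z'=xy$ at $o$ is the parallelogram law. Hence the Jacobian of $\varphi^n$ at $o$ is its action on binary quadratic forms. For $n\neq0$ the invariant forms make up a line, spanned by the product of the two eigen-covectors of $\varphi$. So the fixed locus of $\varphi^n$ has a one-dimensional Zariski tangent space at $o$. This gives smoothness and, on passing to a common power, uniqueness. Uniqueness gives the invariance under $\mathrm{Aut}(\C)$.

The Taylor expansion of $\kappa-2$ at $o$ begins with $(\dot z-\dot x-\dot y)^2-4\dot x\dot y$. This is the discriminant of the quadratic form, and it is non-zero for a product of two independent linear forms.
\end{proof}

\begin{example} \label{ex.three}
Precomposition with $R$ and with $L$ sends $(x,y,z)$ to $(x,z,xz-y)$ and to $(z,y,yz-x)$, respectively. Substitution shows that the following irreducible curves contain $o$ and are fixed pointwise by the indicated monodromy:
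\begin{align*}
Y_{RL}&:\quad x+y=xy,\quad z=y,\\
Y_{R^2L}&:\quad y=\frac{x^2}{x^2-2},\quad z=\frac{2x}{x^2-2},\\
Y_{R^2L^2}&:\quad x^2z^2=2z^2+8,\quad 2y=xz.
\end{align*}
The first two contain non-central points with $\kappa=2$, namely the points with $x+y=-1$ and the point $(1,-1,-2)$. The third is invariant under $E$.
\end{example}

\subsection{A bundle of trace six} \label{sec.six}

Let $N$ be the bundle with monodromy $\psi:(a,b)\mapsto(b,\,b^3a^{-1}b^3)$, whose matrix is $\left(\begin{smallmatrix} 0&-1\\1&6\end{smallmatrix}\right)$. With $g_k=\psi^k(a)=\mu^{-k}a\mu^k$ we have
\[ \pi_1(N)=\langle a,\mu\mid g_1=g_0^3\,g_{-1}^{-1}\,g_0^3\rangle , \]
and $g_{-1},g_0$ form a free basis of $\pi$. For $\lambda\in\C^*$ with $|\lambda|\neq1$ put
\[ x=\lambda+\lambda^{-1},\qquad \sigma=\frac1{x^2-3},\qquad
A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
U=\begin{pmatrix}p&q\\-q&p\end{pmatrix}, \]
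where $p^2=1+\sigma$ and $q^2=-\sigma$. Both squares are non-zero, so $p$ and $q$ can be chosen locally holomorphic in $\lambda$. With $\nu=pq(\lambda-\lambda^{-1})$ we have $\nu^2=\sigma^2-1$ and
\[ B_+:=U^{-1}AU=\begin{pmatrix}\sigma\lambda^3&\nu\\ \nu&\sigma\lambda^{-3}\end{pmatrix},\qquad
B_-:=UA^{-1}U^{-1}=\begin{pmatrix}\sigma\lambda^{-3}&\nu\\ \nu&\sigma\lambda^{3}\end{pmatrix}. \]
Thus $B_+=A^3B_-A^3$, and $a\mapsto A$, $\mu\mapsto U$ defines a representation $\rho_\lambda:\pi_1(N)\to\SL_2(\C)$.

\begin{lemma} \label{lem.geom}
For some $\lambda_0$ the representation $\rho_{\lambda_0}$ is a lift of the holonomy of $N$.
\end{lemma}

\begin{proof}
Let $\rho$ be a lift of the holonomy. As $a$ is not peripheral, $\rho(a)$ has an eigenvalue $\lambda_0$ with $|\lambda_0|\neq1$. For both $\rho$ and $\rho_{\lambda_0}$, the elements $g_{-1}$, $g_0$ and $g_{-1}^{-1}g_0^6$ have trace $\lambda_0+\lambda_0^{-1}$. Since $\lambda_0^{12}\neq1$, the Cayley--Hamilton theorem then determines the trace of $g_{-1}^{-1}g_0$. So the two representations have the same irreducible character on $\pi$. After conjugation they agree on $\pi$, and by Schur's lemma they agree on $\mu$ up to sign.
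\end{proof}

For $\alpha^4=1$ let $\chi_\alpha:\pi\to\C^*$ be the homomorphism with $\chi_\alpha(g_k)=(-1)^k\alpha$. It is well defined because $\alpha^6=\alpha^2$, and $\chi_\alpha\circ\psi=\chi_{-\alpha}$. Let $H_\alpha=H^1(\pi;\chi_\alpha\rho_\lambda)$. The assignment $f\mapsto Uf\circ\psi$ induces a map $\Psi_\alpha:H_\alpha\to H_{-\alpha}$.

\begin{proposition} \label{prop.six}
We have
\[ \det(1-\Psi_{-1}\Psi_1)=-4\sigma, \qquad \det(1-\Psi_{-i}\Psi_i)=-4\sigma^{-1}. \]
\end{proposition}

\begin{proof}
Let $G_k=\chi_\alpha(g_k)\rho_\lambda(g_k)$. The matrix $1-G_k$ is invertible, so a cocycle can be written as $f(g_k)=(1-G_k)v_k$. Adding a coboundary translates all $v_k$ by the same vector. Hence $f\mapsto v_0-v_{-1}$ identifies $H_\alpha$ with $\C^2$. If we normalize $v_0=0$, the relation gives $(1-G_1)v_1=G_0^3(1-G_{-1}^{-1})v_{-1}$, that is,
\[ v_1-v_0=C_\alpha(v_0-v_{-1}), \qquad C_\alpha=-\alpha^3(1+\alpha B_+)^{-1}A^3(1+\alpha^{-1}B_-). \]
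The cocycle $Uf\circ\psi$ has $Uv_{k+1}$ in place of $v_k$. So in our coordinates $\Psi_\alpha=UC_\alpha$.

Put $W=\lambda^3+\lambda^{-3}=x/\sigma$ and $D=\lambda^3-\lambda^{-3}$. From $(1+\alpha B_+)^{-1}=(1+\alpha B_+^{-1})/(1+\alpha x+\alpha^2)$ and $B_+^{-1}A^3B_-=A^{-3}$ we obtain
\[ C_\alpha=\frac{-\alpha^3}{1+\alpha x+\alpha^2}\left(W+\alpha^{-1}\begin{pmatrix}\sigma&\nu\lambda^3\\ \nu\lambda^{-3}&\sigma\end{pmatrix}+\alpha\begin{pmatrix}\sigma&-\nu\lambda^{-3}\\ -\nu\lambda^{3}&\sigma\end{pmatrix}\right). \]
With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ this reads
\[ C_{\pm1}=-\frac{2\sigma+\nu DJ\pm W}{2\pm x}, \qquad C_{\pm i}=\frac{1\mp i\nu K}{\sigma}. \]

The matrices $C_{\pm1}$ commute with $U=p+qJ$. We have $\tr U^2=2+4\sigma$ and $(\lambda-\lambda^{-1})U^{-2}=\sigma D-2\nu J$. Using $W^2=D^2+4$ and $\nu^2=\sigma^2-1$, we find
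\[ C_{-1}C_1=\frac{W^2-(2\sigma+\nu DJ)^2}{x^2-4}=\frac{(\sigma D-2\nu J)^2}{x^2-4}=U^{-4}. \]
Hence $\Psi_{-1}\Psi_1=U^{-2}$, which gives the first formula. For the second, $\det C_{\pm i}=1$ and $UKU=K$, so
\[ \Psi_{-i}\Psi_i=\sigma^{-2}\big(U^2+\nu^2+i\nu(1-U^2)K\big) \]
has determinant $1$ and trace $\sigma^{-2}(2+4\sigma+2\nu^2)=2+4\sigma^{-1}$.
\end{proof}

Note that $\psi$ commutes with $(a,b)\mapsto(a^{-1},b^{-1})$. So $\mu^2$ represents one of the three fixed geodesics of the bundle with monodromy $\psi^2$, and the equality $\Psi_{-1}\Psi_1=U^{-2}$ is the cancellation mentioned after Equation~\eqref{eqn.lengths}.

\section{Proofs} \label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.main}}

Suppose that $T$, and hence $\tau$, is constant on a geometric component $X$. Let $Y\subset\C^3$ be its image. By Corollary~\ref{cor.finite} the curve $Y$ has a point with $\kappa=2$. By Lemma~\ref{lem.hol} and Proposition~\ref{prop.red}(1),
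\begin{equation} \label{eqn.central}
\textrm{every point of $Y$ with $\kappa=2$ is central.}
\end{equation}

Let $Z=E\cdot Y$. The monodromy fixes $Y$ pointwise, and $\varphi^6$ commutes with $E$, as $\GL_2(\Z/2\Z)$ has order six. So $\varphi^6$ fixes $Z$ pointwise. Some $E$-translate of $Y$ passes through $o$, and by Lemma~\ref{lem.curve} it is $Y_\varphi$ and is the only component of $Z$ through $o$. It follows that $Z=E\cdot Y_\varphi$ is invariant under $\mathrm{Aut}(\C)$. By symmetry, $Z$ is smooth at each of the four central points, and $\kappa-2$ has a double zero there. By \eqref{eqn.central} it has no other zero. Therefore the finite map $\kappa:Z\to\C$ has degree $8$.

Let $(x,y,z)\in Y$ come from a lift of the holonomy. None of its coordinates is zero, as the holonomy has no elliptic element. So its $E$-orbit consists of four points with $\kappa=-2$. The curve $Z$ has at most eight points with $\kappa=-2$, hence this orbit has at most two conjugates under $\mathrm{Aut}(\C)$. Consequently the field
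\[ k=\Q(x^2,y^2,xyz) \]
has degree at most two.

We now use standard facts from \cite[Secs.3.3, 3.5, 4.3 and 8.3]{MR}. The field $k$ is the invariant trace field of the fiber group. As this group is normal and non-elementary, $k$ is also the invariant trace field of $M$, and so it is not real. A cusped manifold with imaginary quadratic invariant trace field and integral traces is arithmetic. By Corollary~\ref{cor.finite}, $M$ is therefore arithmetic.

Bowditch, Maclachlan and Reid \cite{BMR} proved that the arithmetic once-punctured torus bundles form three cyclic commensurability classes: a power of the monodromy is conjugate in $\GL_2(\Z)$ to a non-zero power of $RL$, $R^2L$ or $R^2L^2$. By Lemma~\ref{lem.curve}, an element of $\GL_2(\Z)$ carries $Y_\varphi$ to one of the curves of Example~\ref{ex.three}. In the first two cases $Y_\varphi$, and hence its translate $Y$, has a non-central point with $\kappa=2$. This contradicts \eqref{eqn.central}. In the third case $Y=Y_\varphi$ contains all four central points. By Proposition~\ref{prop.red}, the function $\tau^2$ then takes both values
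\[ \tr\varphi+2 \qquad\textrm{and}\qquad (\tr\varphi-1)^2(\tr\varphi+2) \]
on $X$. They are different since $|\tr\varphi|>2$, which is again a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm.unit}}

The bundle $M$ with monodromy $\psi^2$ double covers $N$, with fundamental group $\pi\rtimes\langle\mu^2\rangle$. We extend the sign character $\chi_1$ to this group by $\chi_1(\mu^2)=1$. For $\lambda$ near $\lambda_0$ the characters of $\chi_1\rho_\lambda$ form a non-constant holomorphic disc in $X(M)$. It lies in an irreducible component $X$, which is geometric by Lemma~\ref{lem.geom}. As $X$ is a curve, the disc is Zariski dense in it.

For these representations $\Phi=\Psi_{-1}\Psi_1$, and $x$ is the trace of $a$. Proposition~\ref{prop.six} gives
\[ (3-x^2)\,T=4 . \]
Both $x$ and $T=2-\tau$ are regular on $X$. So the identity holds on all of $X$, and $T$ has no zero there. \qed

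\subsection{Proof of Theorem~\ref{thm.const}}

Let $\omega:\pi_1(N)\to\C^*$ be the homomorphism with $\omega(a)=i$ and $\omega(\mu)=1$, and let $N'$ be the 4-fold cover of $N$ corresponding to its kernel. One checks that $\psi(c)=wcw^{-1}$ for $w=b^3a^{-1}$. So the peripheral subgroup of $N$ is $\langle c,\mu w\rangle$. Its image under $\omega$ is $\{\pm1\}$, hence $N'$ has two cusps.

The manifold $N'$ is fibered, with $\pi_1(N')=\pi'\rtimes\langle\mu\rangle$ for $\pi'=\pi\cap\ker\omega$. Since $\chi_{i\alpha}=\omega\chi_\alpha$, the four characters $\chi_\alpha$ have a common restriction $\chi:\pi'\to\{\pm1\}$, and they are all of its extensions to $\pi$. The character $\chi$ is $\psi$-invariant, so we may extend it to $\pi_1(N')$ by $\chi(\mu)=1$. The characters of $\chi\rho_\lambda$, for $\lambda$ near $\lambda_0$, form a holomorphic family through a lift of the holonomy of $N'$. It is non-constant, as the trace of $a^4$ is $\lambda^4+\lambda^{-4}$.

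By Shapiro's lemma, restriction of cocycles gives an isomorphism
\[ H_1\oplus H_{-1}\oplus H_i\oplus H_{-i}\simeq H^1(\pi';\chi\rho_\lambda), \]
under which $\Phi$ acts on $H_\alpha$ as $\Psi_\alpha$. Equation~\eqref{eqn.def} and Proposition~\ref{prop.six} now give
\[ T(\chi\rho_\lambda)=\det(1-\Psi_{-1}\Psi_1)\,\det(1-\Psi_{-i}\Psi_i)=(-4\sigma)(-4\sigma^{-1})=16 . \]
This completes the proof. \qed

\end{document}
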